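# Cryptographic hardness of learning positive ReLU networks and convex sets under Gaussian inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positive combinations of ReLU units without biases were recently shown to be learnable in polynomial time under the standard Gaussian distribution. We prove that, under the learning with errors (LWE) assumption with polynomial modulus, this is no longer possible once biases slightly larger than $\sqrt{\log d}$ are allowed in dimension $d$. The same holds without biases if the Gaussian has a known mean of that size. The labels may be deterministic and accurate to any inverse polynomial. The proof constructs different convex networks that nearly agree on inputs which cannot be efficiently distinguished from Gaussian ones. We then extend the argument to classification, and prove that convex sets of polynomial description length cannot be learned from noiseless Gaussian examples with any constant advantage over guessing. Under subexponential LWE, each of these problems requires time exponential in a power of the dimension.

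## 1. Introduction

Sums of ridge functions are a standard model for regression on many predictors, and the network with one hidden layer is their most familiar form. Polynomially many observations suffice to estimate such a network. Much recent work asks when the estimate can also be computed efficiently, and in particular whether positivity and convexity make this possible.

Let $x\sim N(0,I_d)$ and $t_+=\max(t,0)$. A *positive network* of width $k$ is a function

$$
f(x)=\alpha_0+\sum_{i=1}^k\alpha_i(w_i^\top x+b_i)_+,\qquad \alpha_i\ge0,\quad \sum_{i=0}^k\alpha_i\le1,\quad \|w_i\|=1. \tag{1}
$$

It is *homogeneous* if $\alpha_0$ and all the biases $b_i$ vanish. To *learn* $f$ to error $\varepsilon$ is to output, with probability at least $2/3$, a function $h$ with $E(h-f)^2\le\varepsilon^2$, using independent labeled examples. The form of $h$ is unrestricted.

Whether sums of ReLUs can be learned in time $\mathrm{poly}(d,k,1/\varepsilon)$ was singled out as a major open question by Chen, Klivans and Meka (2022). For homogeneous networks, successively faster algorithms [Diakonikolas et al. (2020), Diakonikolas and Kane (2020, 2025)] led to the polynomial-time algorithms of Zheng (2026) and Diakonikolas et al. (2026), both of which tolerate additive noise. Liu and Yan (2026) further allowed a bounded number of negative coefficients. None of these results covers biases.

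On the negative side, Song, Zadik and Bruna (2021) and Li, Zadik and Zampetakis (2024) proved hardness for one hidden layer, using continuous LWE [Bruna et al. (2021)]. Daniely and Vardi (2021) and Chen et al. (2022) treated two hidden layers. Their hard functions oscillate, and rely on coefficients of both signs. Every function of the form (1) is convex.

A parallel question arises in classification. Convex subsets of $\mathbb R^p$ can be learned to constant error under $N(0,I_p)$ in time $p^{O(\sqrt p)}$, and $2^{\Omega(\sqrt p)}$ examples are necessary [Klivans, O'Donnell and Servedio (2008)]. De and Servedio (2021) obtained upper and lower bounds for weak learning. These lower bounds are statistical, so they say nothing about sets with short descriptions, for which few examples suffice. The computational lower bounds that we know for such sets use either a specially designed input distribution [Klivans and Sherstov (2009)] or adversarial labels [Diakonikolas, Kane and Ren (2023)].

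In this paper we show that, under LWE, neither positive networks nor convex sets with short descriptions can be learned in polynomial time from Gaussian examples. The results go beyond earlier lower bounds in three respects. First, the hard networks can have nonnegative weights in both layers, and the bound applies to all algorithms. Second, it locates a limit of the new positive results: either biases or a shift of the input mean, of any size $\omega(\sqrt{\log d})$, makes the problem hard. Finally, for convex sets the labels are exact, and even error $0.49$ is out of reach.

Section 2 explains the idea on a two-dimensional example. Section 3 defines the networks and establishes their population-level properties. Section 4 gives the reduction and the lower bounds for regression, and Section 5 extends them to convex sets. Section 6 discusses what remains open. All proofs are in the Appendix.

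## 2. Twin networks: The basic idea

Let $\{t\}$ be the fractional part of $t$, and put

$$
g(t)=\tfrac12\{t\}(1-\{t\}).
$$

The function $\psi_0(t)=t^2/2+g(t)$ interpolates a parabola linearly between the integers. It is therefore convex and piecewise linear, although it has a periodic component. A single term $\psi_0(s^\top y)$ is easy to learn, since its quadratic part reveals $\pm s$. In a sum of many terms, however, the quadratic parts reveal only the Gram matrix $\sum_m s_ms_m^\top$.

Consider, for example,

$$
\psi_0(5y_1)+\psi_0(5y_2)\qquad\text{and}\qquad \psi_0(3y_1+4y_2)+\psi_0(4y_1-3y_2).
$$

Both have quadratic part $25\|y\|^2/2$. Their periodic parts agree on every line on which $2y_1-4y_2$ is an integer. Yet the two functions differ by $1/5$ at $y=(1/5,0)^\top$. A learner whose training inputs all lie on these lines cannot tell which function it is facing.

In high dimension, LWE supplies training inputs that lie close to such a periodic set and still look Gaussian to every efficient algorithm. On these inputs, the labels of a random network depend essentially on a short summary of its weights. Many different networks share that summary, so every learner must fail on a fresh Gaussian input. A learner that succeeds on truly Gaussian training inputs can thus be used to tell the two kinds of input apart.

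Replacing a uniform matrix by an indistinguishable one that loses information is a standard technique in lattice cryptography [Goldwasser et al. (2010), Döttling and Müller-Quade (2013), Micciancio and Peikert (2013)]. Our observation is that convexity costs only the disclosure of one Gram matrix, which this technique can afford.

## 3. Twins at the population level

Throughout, $d$ is even and sufficiently large, and $\gamma$ is an integer with $10\log d\le\gamma^2\le d$. Set

$$
M=d^2,\qquad R=\lceil\gamma^2\sqrt{2d}\,\rceil,\qquad k=M(2R+1)+1,\qquad \beta=e^{-\gamma^2/2}.
$$

Then $R\le2d^{3/2}$, $3d^2\le k\le3d^{7/2}$ and $\beta\le d^{-5}$.

To treat biases and shifted means together, we write the input as $X=(x,r)$, where $x\sim N(0,I_d)$ and $r$ is independent of $x$. In *design I*, $r=1$. In *design II*, $2\gamma r\sim N(2\gamma,1)$, so that $(x,2\gamma r)$ is Gaussian in $\mathbb R^{d+1}$ with identity covariance and mean of norm $2\gamma$.

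Let $\mathcal V$ be the set of vectors in $\{0,1\}^d$ with exactly $d/2$ ones. For a matrix $S=(s_1,\dots,s_M)\in\mathcal V^M$ and $c\in[0,1]$, define

$$
F_S(X)=\sum_{m=1}^M\sum_{j=-R}^{R}(\gamma s_m^\top x-jr)_+,\qquad f_{S,c}(X)=\frac{F_S(X)+c\,r_+}{k^2}. \tag{2}
$$

**Proposition 1.** *In design I, $f_{S,c}$ is a positive network of width at most $k$ with $|b_i|\le3\gamma$. In design II, it is a homogeneous positive network of width at most $k$ in the variables $(x,2\gamma r)$.*

*Moreover, let $G=SS^\top$, $r>0$ and $y=\gamma x/r$. If $|s_m^\top y|\le R$ for all $m$, then*

$$
\frac{F_S(X)}r=\frac12y^\top Gy+\Bigl(R+\frac12\Bigr)\operatorname{diag}(G)^\top y+\frac{MR(R+1)}2+\sum_{m=1}^Mg(s_m^\top y). \tag{3}
$$

Only the last term of (3) depends on more than $G$. On the training inputs of Section 4, this term will be nearly determined by a linear hash of $S$.

**Definition 1.** For $C\in\mathbb Z_q^{n\times d}$, the *summary* of $S$ is $\Sigma_C(S)=(SS^\top,\ CS\bmod q)$. Random matrices $S$ and $S'$ are *twins* if $S$ is uniform on $\mathcal V^M$ and, given $S$, the matrix $S'$ is uniform among the elements of $\mathcal V^M$ with the same summary.

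Thus twins are independent and identically distributed given their common summary. They appear only in the analysis, and never have to be sampled. The next proposition shows that they define different functions.

**Proposition 2.** *Suppose $q^n\le2^{d/4}$. For every $C$ and either design, if $S,S'$ are twins and $X$ is independent of them, then*

$$
P\bigl(|F_S(X)-F_{S'}(X)|>1\bigr)\ge\frac1{100d^2}.
$$

## 4. Reduction procedure for positive networks

### 4.1. Learning with errors

Let $\chi_n$ be the distribution on the integers of $[-n,n]$ with mass proportional to $\exp\{-e^2/(2n)\}$ at $e$. Let $C$ be uniform on $\mathbb Z_q^{n\times d}$. We call a random vector $a\in\mathbb Z_q^d$ *lossy* if

$$
a=C^\top z+e \pmod q, \tag{4}
$$

where $z$ is uniform on $\mathbb Z_q^n$ and the entries of $e$ are drawn independently from $\chi_n$. The problem $\mathrm{LWE}(n,d,q)$ is to decide from $(C,a)$ whether $a$ is lossy or uniform. The *advantage* of an algorithm is the difference between its acceptance probabilities in the two cases.

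We use two standard assumptions.

- **(A1)** For all polynomials $d(n)$ and $q(n)$, every polynomial-time algorithm has advantage $n^{-\omega(1)}$.
- **(A2)** There is $c_0\in(0,1)$ such that, for $q=2^{\lceil n^{c_0}\rceil}$ and polynomial $d(n)$, every algorithm running in time $2^{n^{c_0}}$ has advantage less than $2^{-n^{c_0}}$ for large $n$.

Assumption (A1) follows from the worst-case quantum hardness of approximating lattice problems within polynomial factors [Regev (2009), Peikert, Regev and Stephens-Davidowitz (2017)].

Suppose an algorithm distinguishes $K$ independent lossy vectors with a common $C$ from $K$ uniform vectors, with advantage $\alpha$. Then LWE can be solved with advantage $\alpha/K$. This is the usual hybrid argument: place the challenge at a random position, with lossy vectors before it and uniform vectors after it.

Algorithms are probabilistic Turing machines that read real inputs digit by digit. The running time of a learner includes one evaluation of its hypothesis, and is at least its sample size.

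### 4.2. Reduction

We convert $a\in\{0,\dots,q-1\}^d$ into an input $X$, called its *lift*, by a device also used by Gupte, Vafa and Vaikuntanathan (2022).

1. Draw $\zeta$ uniformly from $[0,1)^d$ and set $u=(a+\zeta)/q$.
2. Draw $r$ from the design, conditioned on $1/2\le r\le3/2$.
3. Draw $y\in u+\mathbb Z^d$ with probability proportional to $\exp\{-r^2\|y\|^2/(2\gamma^2)\}$, and output $X=(ry/\gamma,\ r)$.

**Proposition 3.** *Let $X$ be the lift of $a$.*

1. *If $a$ is uniform, the law of $X$ is within total variation distance $d\beta$ of the design.*
2. *If $a$ satisfies (4) with $\|e\|_\infty\le n\le d/4$, and $\Sigma_C(S)=\Sigma_C(S')$, then*
$$
P\bigl(|F_S(X)-F_{S'}(X)|>d^4/q\bigr)\le8M\beta .
$$

Labels are observed to *precision* $\Delta\in(0,1]$, in either of two senses:

$$
Y=\Delta\lfloor f(X)/\Delta\rfloor\qquad\text{or}\qquad Y=f(X)+\Delta\xi, \tag{5}
$$

where $\xi\sim N(0,1)$ is independent of $X$. Suppose a learner uses $N$ examples, and let $N_1=(d+1)N$. Given vectors $a_1,\dots,a_{N_1}$, the reduction proceeds as follows.

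1. Draw $S\in\mathcal V^M$ and $c\in[0,1]$ uniformly, and let $f=f_{S,c}$.
2. Lift each $a_i$ to $X_i$, and label it by (5).
3. Run the learner on $d+1$ disjoint batches of $N$ examples. Let $h$ be the pointwise median of its hypotheses.
4. Draw a fresh $X_*$ from the design, and accept if $|h(X_*)-f(X_*)|>0.4/k^2$.

**Theorem 1.** *Consider either design and either model in (5). Suppose an algorithm learns every $f_{S,c}$ to error $k^{-3}$ from $N$ examples in time $T$. If*

$$
\gamma^2\ge2\log N+14\log d\qquad\text{and}\qquad d^9N/\Delta\le q\le2^{d/(4n)}, \tag{6}
$$

*then $\mathrm{LWE}(n,d,q)$ can be solved in time $\mathrm{poly}(T,d)$ with advantage at least $1/(d^4N)$.*

For a bound $B=B(d)$, the theorem applies to the following two problems.

- **(P1)** Learn positive networks with $|b_i|\le B$ under $N(0,I_d)$.
- **(P2)** Learn homogeneous positive networks under $N(\mu,I_d)$, where $\mu$ is known and $\|\mu\|\le B$.

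**Corollary 1.** *The following statements hold in either model of (5).*

1. *Assume (A1). Let $B/\sqrt{\log d}\to\infty$ and $\Delta=d^{-A}$, for any constant $A>0$. Then neither (P1) nor (P2) can be solved in time polynomial in $d$, the width and $1/\varepsilon$.*
2. *Assume (A2). Then, for some $c_1>0$, neither problem can be solved in time $\exp(d^{c_1})$ when $B=3\sqrt d$, the width is at most $d^4$, $\varepsilon=d^{-12}$ and $\Delta=\exp(-d^{c_1})$.*

### 4.3. Special features of the hard networks

In design I all units have the same output weight, and their directions have nonnegative entries. The hard functions are therefore convex, $1$-Lipschitz and nondecreasing in every coordinate.

For (P2) with Gaussian label noise, the function class and the observation model are among those covered by Zheng (2026). Only the mean of the input differs. The problem is solvable in polynomially many real operations at $\mu=0$, and is hard under (A1) when means of norm up to $\log d$ are allowed.

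## 5. Amplification for convex sets

A *max-sum formula* of size $\nu$ is an expression built from $\nu$ affine functions by the binary operations $+$ and $\max$. If $H$ is such a formula, then $\{x:H(x)\le0\}$ is a convex polyhedron. Introducing one variable for each maximum shows that it is the projection of a polyhedron defined by at most $2\nu$ inequalities. When $\nu$ is polynomial in the dimension, these sets have polynomial VC dimension [Goldberg and Jerrum (1995)], so polynomially many examples suffice to learn them.

Twin networks differ by little relative to their standard deviation. To obtain sets that disagree on about half of the space, we combine independent networks in a way that preserves convexity and magnifies small differences. Amplification by noise-sensitive combiners is due to O'Donnell (2004), and was applied to learning monotone Boolean functions by Dachman-Soled et al. (2009). Our combiner alternates sums and maxima. Its analysis iterates a Gaussian correlation map, as in Daniely, Frostig and Singer (2016).

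For a pair $(U,U')$, write $\lambda(U,U')=1-\operatorname{corr}(U,U')$. The kurtosis of $U$ is $E(U-EU)^4/(\operatorname{var}U)^2$. We set $\operatorname{sgn}(0)=-1$.

**Definition 2.** A pair $(U,U')$ is *regular* if $U$ and $U'$ are independent and identically distributed given some $\sigma$-field, $\lambda(U,U')>0$, and both $U$ and $U-U'$ have kurtosis at most $400$.

The first condition implies that the correlation is nonnegative, so $\lambda\le1$.

**Proposition 4.** *For every $\theta\in(0,1/10)$ there is an integer $L$ with the following property. Let $(U,U')$ be regular, with $\lambda=\lambda(U,U')$. Let $(V,V')$ be the sum of $L$ independent copies of $(U,U')$, and let $(W,W')$ be the coordinatewise maximum of two independent copies of $(V,V')$. Then:*

1. *For every real $\tau$,*
$$
E[\operatorname{sgn}(V-\tau)\operatorname{sgn}(V'-\tau)]\le1-\lambda+\frac{(\tau-EV)^2}{\operatorname{var}V}+\theta .
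$$
2. *The pair $(W,W')$ is regular, $\operatorname{var}W\ge\operatorname{var}U$, and*
$$
\lambda(W,W')\ge\lambda\Bigl(1+\frac{1-\lambda}4-\theta\Bigr).
$$

It is essential that $L$ does not depend on $\lambda$. Starting from an inverse polynomial $\lambda$, logarithmically many rounds make the pair nearly uncorrelated, and the resulting formula still has polynomial size.

**Theorem 2.** *Fix $\delta\in(0,1/2)$. Consider the problem of finding, with probability at least $2/3$, a classifier with error at most $1/2-\delta$ for an unknown set $\{H\le0\}\subseteq\mathbb R^p$, where $H$ is a max-sum formula of size at most $p$. The examples are drawn from $N(0,I_p)$ and labeled without noise.*

1. *Under (A1), no polynomial-time algorithm solves this problem.*
2. *Under (A2), there is $c_2=c_2(\delta)>0$ such that no algorithm solves it in time $\exp(p^{c_2})$.*

For comparison, an advantage of order $1/p$ is attainable in polynomial time for every convex set [De and Servedio (2021)].

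## 6. Further discussions

Besides being conditional on LWE, the results have three limitations. Theorem 1 concerns labels of finite precision, and does not cover exact real labels. Its biases and means must be at least of order $\sqrt{\log d}$, so the case of bounded biases or means is not decided here. Lastly, the polyhedra in Theorem 2 have short descriptions but may have exponentially many facets. The theorem therefore does not address intersections of polynomially many halfspaces.

## Appendix: Proofs

We first record three facts. In both designs,

$$
P(r\notin[1/2,3/2])\le2\beta. \tag{7}
$$

For $r\in[1/2,3/2]$, put $\sigma=\gamma/r\in[2\gamma/3,2\gamma]$. By Poisson summation, the density of $N(0,\sigma^2)$ modulo $1$ is

$$
\vartheta(u)=1+2\sum_{j\ge1}e^{-2\pi^2\sigma^2j^2}\cos(2\pi ju),\qquad\text{and hence}\qquad|\vartheta(u)-1|\le3e^{-8\gamma^2}\le\beta. \tag{8}
$$

For $s\in\mathcal V$ we have $\|s\|^2=d/2$ and $R^2\ge2\gamma^4d$, so

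$$
\exp\{-R^2/(2\sigma^2\|s\|^2)\}\le\beta. \tag{9}
$$

**Proof of Proposition 1.** Note that $\gamma\sqrt{d/2}\le R/2$.

In design I each unit of $F_S$ has a weight vector of norm $\gamma\sqrt{d/2}$. After normalization its bias has absolute value at most $R/(\gamma\sqrt{d/2})\le3\gamma$, and $cr_+$ is a constant.

In design II the weight vectors are $(\gamma s_m,-j/(2\gamma))$, of norm at most $R$, and $cr_+$ is one more unit without bias. In both designs the coefficients of $f_{S,c}$ sum to at most $kR/k^2\le1$.

Now let $|t|\le R$, $J=\lfloor t\rfloor+R$ and $v=\{t\}$. Then

$$
\sum_{j=-R}^R(t-j)_+=\sum_{i=0}^{J}(i+v)=\frac{(J+v)(J+v+1)}2+\frac{v(1-v)}2=\frac{(t+R)(t+R+1)}2+g(t).
$$

Sum this over $t=s_m^\top y$. Since $S$ has entries in $\{0,1\}$, we have $\sum_ms_m=\operatorname{diag}(G)$, and (3) follows. ∎

**Proof of Proposition 2.** Call $S'$ *close* to $S$ if at least $M/2$ of its columns occur among the columns of $S$. For any $S$, the number of close matrices is at most

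$$
K_0=2^MM^{M/2}|\mathcal V|^{M/2}.
$$

A summary shared by $K_1$ matrices has probability $K_1/|\mathcal V|^M$. Given that summary, the twins are close with probability at most $K_0/K_1$. Each summary thus contributes at most $K_0/|\mathcal V|^M$.

There are at most $(M+1)^{d^2}q^{nM}=\{(M+1)q^n\}^M$ summaries. Since $|\mathcal V|\ge2^d/(d+1)$ and $q^n\le2^{d/4}$,

$$
P(S'\text{ is close to }S)\le\bigl\{2\sqrt M(M+1)\,q^n\,|\mathcal V|^{-1/2}\bigr\}^M\le\tfrac12 .
$$

Fix a pair with equal summaries that is not close. Let $\nu_s$ and $\nu'_s$ be the multiplicities of $s\in\mathcal V$ as a column of $S$ and of $S'$, and put

$$
D(u)=\sum_{s\in\mathcal V}(\nu_s-\nu'_s)\,g(s^\top u).
$$

Let $u$ be uniform on $[0,1)^d$. If $s\ne\tilde s$ belong to $\mathcal V$, each has a one where the other has a zero. Hence $s^\top u$ and $\tilde s^\top u$ are independent and uniform modulo $1$. Each $g(s^\top u)$ lies in $[0,1/8]$ and has mean $1/12$ and variance $1/720$. It follows that $ED=0$, $|D|\le M/8$, and

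$$
ED^2=\frac1{720}\sum_s(\nu_s-\nu'_s)^2\ge\frac1{720}\sum_{s:\,\nu_s=0}\nu'_s\ge\frac M{1440}.
$$

Consequently

$$
P(|D|>2)\ge\frac{M/1440-4}{(M/8)^2}\ge\frac1{45M}.
$$

Now draw $X$ from the design. Given $r\in[1/2,3/2]$, the vector $y=\gamma x/r$ is $N(0,\sigma^2I_d)$. By (8), its fractional part is within total variation distance $d\beta$ of uniform. By (9), the $2M$ columns of $S$ and $S'$ all satisfy $|s^\top y|\le R$, except with probability at most $4M\beta$. When they do, (3) gives $F_S(X)-F_{S'}(X)=rD(y)$. Using also (7),

$$
P\bigl(|F_S(X)-F_{S'}(X)|>1\bigr)\ge\frac1{45M}-(4M+d+2)\beta\ge\frac1{50M}.
$$

Averaging over the twins completes the proof. ∎

**Proof of Proposition 3.** If $a$ is uniform, then $u$ is uniform on $[0,1)^d$. If instead $u$ had density $\prod_i\vartheta(u_i)$ given $r$, step 3 of the lift would give exactly $y\sim N(0,\sigma^2I_d)$. By (7) and (8), the distance in part 1 is at most $2\beta+d\beta/2\le d\beta$.

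For part 2, completing the square gives, for every $v\in\mathbb R^d$,

$$
E(e^{v^\top y}\mid u,r)=e^{\sigma^2\|v\|^2/2}\prod_{i=1}^d\frac{\vartheta(u_i-\sigma^2v_i)}{\vartheta(u_i)}\le2e^{\sigma^2\|v\|^2/2}.
$$

By Chernoff's bound and (9), $P(|s^\top y|>R)\le4\beta$ for each $s\in\mathcal V$. Thus (3) applies to both $S$ and $S'$, except with probability at most $8M\beta$.

Since $Cs_m=Cs'_m$ modulo $q$, and $y-u$ is an integer vector,

$$
(s_m-s'_m)^\top y\equiv(s_m-s'_m)^\top(e+\zeta)/q\pmod 1.
$$

The right side has absolute value at most $d(n+1)/q$. The function $g$ has period $1$ and Lipschitz constant $1/2$, and the polynomial parts of (3) coincide. Therefore

$$
|F_S(X)-F_{S'}(X)|\le\frac32\cdot M\cdot\frac{d(n+1)}{2q}\le\frac{d^4}q. \qquad ∎
$$

**Proof of Theorem 1.** By (6), $\beta\le d^{-7}/N$ and $n\le d/4$. Also $N_1\le2dN$.

*Uniform vectors.* Suppose first that the training inputs follow the design exactly. By Hoeffding's inequality, at least $0.6(d+1)$ runs attain error $k^{-3}$, except with probability at most $d^{-4}$.

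Say that a hypothesis *errs* if it differs from $f$ at $X_*$ by more than $1/(3k^2)$. By Markov's inequality, a successful run errs with probability at most $9/k^2\le d^{-4}$. If the median errs, then more than half of the runs err, and so at least $0.1(d+1)$ successful runs do. This has probability at most $10d^{-4}$.

Passing to lifted inputs by Proposition 3, the reduction accepts with probability at most

$$
11d^{-4}+N_1d\beta\le12d^{-4}.
$$

*Lossy vectors.* Fix $C$, and let $S'$ be a twin of $S$. Consider a second execution with $S'$ in place of $S$, and with the same $c$, the same training and test inputs, and the same coins for the learner. Since $S'$ is uniform and independent of these, both executions have the same acceptance probability.

We couple their labels. Condition on $S$, $S'$ and the training inputs, and consider an index $i$ with $|F_S(X_i)-F_{S'}(X_i)|\le\eta$, where $\eta=d^4/q$.

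In the rounding model, the two labels differ only if a multiple of $k^2\Delta$ lies between $F_S(X_i)+cr_i$ and $F_{S'}(X_i)+cr_i$. The variable $cr_i$ is uniform on an interval of length $r_i\ge1/2$. This event therefore has probability at most

$$
\frac\eta{r_i}\Bigl(\frac{r_i}{k^2\Delta}+1\Bigr)\le\frac{3\eta}\Delta .
$$

In the noise model, the two label distributions are within total variation distance $\eta/\Delta$. We couple them maximally, independently for each $i$.

By Proposition 3, in either model all labels agree except with probability at most

$$
N_1(8M\beta+3\eta/\Delta)\le22d^{-4}.
$$

When they agree, both executions produce the same $h$. If also $|F_S(X_*)-F_{S'}(X_*)|>1$, then $h(X_*)$ is more than $1/(2k^2)$ from one of the two targets, and that execution accepts. By Proposition 2, the acceptance probability is at least

$$
\frac12\Bigl(\frac1{100d^2}-\frac{22}{d^4}\Bigr).
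$$

The two cases differ by at least $1/(300d^2)$. The hybrid argument gives advantage at least $1/(600d^3N)\ge2/(d^4N)$ against LWE.

*Precision.* The learner reads at most $T$ digits of any number. The lift samples each coordinate of $y$ from a one-dimensional discrete Gaussian. Each continuous input coordinate, and each label before rounding, has a density bounded by $2^{O(d)}$. Hence working with $\mathrm{poly}(T,d)$ digits reproduces all digits read by the learner, except with probability at most $2^{-T-d}$. The final comparison tolerates numerical error, because the two cases were analyzed with thresholds $1/(3k^2)$ and $1/(2k^2)$. The advantage remains at least $1/(d^4N)$. ∎

**Proof of Corollary 1.** Take $d=2n^2$, so that the upper bound on $q$ in (6) is $2^{n/2}$. By Proposition 1, design I gives instances of (P1) if $3\gamma\le B$. Design II gives instances of (P2), in dimension $d+1$, if $2\gamma\le B$.

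For part 1, a polynomial-time learner uses at most $N=d^{A'}$ steps for width at most $d^4$ and error at least $d^{-12}$, for some constant $A'$. Take $\gamma=\lceil\sqrt{(2A'+14)\log d}\,\rceil$, and let $q$ be a sufficiently large fixed power of $d$. Then (6) holds and $3\gamma\le B$ for large $d$. Theorem 1 now contradicts (A1).

For part 2, take $c_1=c_0/3$, $\gamma=\lfloor\sqrt d\rfloor$ and $q=2^{\lceil n^{c_0}\rceil}$. Then $T$, $N$ and $1/\Delta$ are all $2^{o(n^{c_0})}$. Thus (6) holds, and Theorem 1 contradicts (A2). ∎

**Proof of Proposition 4.** Suppose not. Then for every $L$ some regular pair violates one of the conclusions. Pass to a subsequence $L\to\infty$ along which the corresponding values $\lambda_L$ converge to some $\lambda\in[0,1]$.

The conclusions are invariant under increasing affine maps, so we may assume that $V_L$ has mean $0$ and variance $1$. Put

$$
D_L=(V_L-V'_L)/\sqrt{2\lambda_L}.
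$$

Then $D_L$ has mean $0$ and variance $1$, and $\operatorname{cov}(V_L,D_L)=\sqrt{\lambda_L/2}$. Both $V_L$ and $D_L$ are standardized sums of $L$ independent and identically distributed variables of kurtosis at most $400$. Their fourth moments are therefore at most $4$ for large $L$.

By Lyapunov's theorem, $(V_L,D_L)$ converges in law to a centered Gaussian pair $(V,D)$ with unit variances and covariance $\sqrt{\lambda/2}$. Hence $(V_L,V'_L)$ converges to a standard Gaussian pair $(V,V')$ with correlation $\rho=1-\lambda$.

*Part 1.* The limit has a continuous distribution function, so the joint distribution functions converge uniformly. The Hermite expansion of $\operatorname{sgn}(\cdot-\tau)$ gives

$$
E[\operatorname{sgn}(V-\tau)\operatorname{sgn}(V'-\tau)]\le\{E\operatorname{sgn}(V-\tau)\}^2+\rho\le\tau^2+\rho .
$$

Thus part 1 holds for all large $L$ in the subsequence, uniformly in $\tau$.

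*Part 2.* For $t>0$ and $v,w\in\mathbb R^2$, define

$$
\Gamma(t,v,w)=\{\max(v_1,v_2)-\max(v_1-tw_1,\ v_2-tw_2)\}/t .
$$

Let $\Gamma(0,v,w)=w_i$, where $i$ is the index of a largest entry of $v$. Then $\Gamma$ is continuous wherever $v_1\neq v_2$, and $|\Gamma|\le\max(|w_1|,|w_2|)$.

The variable $Z_L=(W_L-W'_L)/\sqrt{2\lambda_L}$ is $\Gamma$ evaluated at $t=\sqrt{2\lambda_L}$ and at two independent copies of $(V_L,D_L)$. So $(W_L,Z_L)$ converges in law to the corresponding Gaussian functional $(W,Z)$. Since $EW_L^4\le8$ and $EZ_L^4\le8$, the first two moments converge as well. In particular,

$$
\operatorname{var}W_L\to v_0:=1-\frac1\pi,\qquad \frac{\lambda(W_L,W'_L)}{\lambda_L}=\frac{EZ_L^2}{\operatorname{var}W_L}\to\frac{EZ^2}{v_0}.
$$

We claim that

$$
EZ^2/v_0\ge1+(1-\lambda)/4. \tag{10}
$$

If $\lambda=0$, then $D$ is independent of $V$. Thus $EZ^2=1$, and (10) holds because $1/v_0>5/4$.

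If $\lambda>0$, write $\max(v_1,v_2)=(v_1+v_2)/2+|v_1-v_2|/2$. The linear term carries the fraction $\kappa=1/(2v_0)<3/4$ of the variance. The other term is even, so its nonconstant Hermite components have degree at least $2$. The limiting correlation of the two maxima is therefore at most $\kappa\rho+(1-\kappa)\rho^2$, and

$$
\frac{EZ^2}{v_0}\ge\frac{1-\kappa\rho-(1-\kappa)\rho^2}{1-\rho}=1+(1-\kappa)\rho .
$$

This proves (10), and with it the required bound on $\lambda(W_L,W'_L)$ for large $L$.

For large $L$, both $\operatorname{var}W_L$ and $EZ_L^2$ exceed $0.6$. Also $EZ_L=0$ and $E(W_L-EW_L)^4\le16\,EW_L^4\le128$. Both kurtoses are therefore at most $128/0.36<400$. Being conditionally independent and identically distributed is preserved when the same function is applied to each side of several independent pairs. So $(W_L,W_L')$ is regular. Finally, $\operatorname{var}W_L>0.6\ge1/L=\operatorname{var}U_L$.

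All conclusions hold for large $L$ in the subsequence, which is a contradiction. ∎

**Proof of Theorem 2.** Use labels $\pm1$. A successful run of the learner has $E[h(x)\,\mathrm{label}(x)]\ge2\delta$. Repeat it $O(\log(1/\delta))$ times and select a hypothesis by validation on $O(\delta^{-2}\log(1/\delta))$ further examples. This gives a value of at least $3\delta/2$ with probability at least $1-\delta/4$. We may therefore assume that, for every target,

$$
E[h(x)\,\mathrm{label}(x)]\ge\delta, \tag{11}
$$

where the expectation now includes the training.

*The sets.* Put $\theta=\delta^2/44$, take $L$ from Proposition 4, and let $\ell=\lceil15\log d/\log(1+\theta)\rceil$. We work in design I. In the following definitions, every copy uses its own block of input coordinates and its own independent uniform matrices $S$.

- $H_0$ is the sum of $d^{30}$ copies of $F_S$.
- $H_{j+1}$ is the maximum of two sums, each of $L$ copies of $H_j$.
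- $H$ is the sum of $L$ copies of $H_\ell$.

There are $Q=d^{30}L(2L)^\ell$ blocks of dimension $d$, and $Q$ is bounded by a polynomial in $d$ whose degree depends on $\delta$. Add unused coordinates to reach dimension $p=d^4Q$. Each ReLU unit is the maximum of two affine functions. Hence, for every $\tau$, the function $H-\tau$ is a max-sum formula of size at most $2kQ+1\le p$. Note that $p$ does not depend on $\gamma$.

Let $\tau$ be the average of $\lceil1/\theta\rceil$ values of $H$, each computed from fresh matrices and a fresh Gaussian input, plus an independent uniform variable on $[0,1]$. The label of $x$ is $Y(x)=\operatorname{sgn}(H(x)-\tau)$.

Let $N$ be the sample size of the learner in dimension $p$. Suppose $\gamma$ and $q$ satisfy (6) with $\Delta=1$ and with $NQ$ in place of $N$.

*Twin labels are nearly uncorrelated.* Fix $C$. Replace each of the $Q$ matrices independently by a twin, keep $\tau$, and denote the resulting objects by primes.

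In one block, with $x$ Gaussian, $F=F_S(x,1)$ and $F'=F_{S'}(x,1)$ are independent and identically distributed given $x$ and the summary. Minkowski's inequality gives $\|F\|_4\le2kR\le12d^5$. Thus $F-EF$ and $F-F'$ have $L^4$ norm at most $d^6$.

Proposition 2 gives $E(F-F')^2\ge2d^{-3}$. Since $E(F-F')^2=2\lambda(F,F')\operatorname{var}F$, it follows that $\operatorname{var}F\ge d^{-3}$ and $\lambda(F,F')\ge d^{-15}$. Also $F$ and $F-F'$ have kurtosis at most $d^{30}$.

Summing $d^{30}$ copies leaves $\lambda$ unchanged and brings both kurtoses to at most $4$. So $(H_0,H'_0)$ is regular, with $\lambda\ge d^{-15}$ and variance at least $d^{27}$.

The map $\lambda\mapsto\lambda\{1+(1-\lambda)/4-\theta\}$ is increasing on $[0,1]$, and is at least $(1+\theta)\lambda$ when $\lambda\le1-8\theta$. By part 2 of Proposition 4 and induction, each $(H_j,H'_j)$ is regular, has variance at least $d^{27}$, and satisfies

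$$
\lambda(H_j,H'_j)\ge\min\{(1+\theta)^jd^{-15},\ 1-8\theta\}.
$$

At $j=\ell$ the right side is $1-8\theta$. Moreover,

$$
E(\tau-EH)^2/\operatorname{var}H\le\theta+d^{-27}\le2\theta .
$$

Part 1 of Proposition 4 now gives, for a fresh Gaussian input $x_*$,

$$
E[Y(x_*)Y'(x_*)]\le11\theta=\delta^2/4. \tag{12}
$$

*The reduction.* Given $NQ$ vectors, lift them and assemble $N$ inputs, filling the unused coordinates with independent standard Gaussians. Draw $H$ and $\tau$, label the inputs by $Y$, and run the learner. Accept if $h(x_*)=Y(x_*)$.

If the vectors are uniform, (11) and Proposition 3 give

$$
E[h(x_*)Y(x_*)]\ge\delta-2NQd\beta=\delta-o(1).
$$

Suppose they are lossy. Let $h'$ be trained on the same inputs and with the same coins, but with labels $Y'$. At any input, $|H-H'|$ is at most the sum of the $Q$ absolute differences within blocks. The threshold $\tau$ is independent of the inputs and the matrices, and has density at most $1$. By Proposition 3,

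$$
P(h\ne h')\le NQ(8M\beta+d^4/q)=o(1).
$$

Let $\mathcal G$ be the $\sigma$-field generated by $C$, the $Q$ summaries, $\tau$ and $x_*$. Given $\mathcal G$, the original matrices are independent of the primed matrices, the training inputs and the coins. Thus $Y(x_*)$ and $h'(x_*)$ are conditionally independent, while $Y(x_*)$ and $Y'(x_*)$ are conditionally independent and identically distributed. By the Cauchy–Schwarz inequality and (12),

$$
E[h'(x_*)Y(x_*)]\le\bigl(E\{E[Y(x_*)\mid\mathcal G]^2\}\bigr)^{1/2}=\bigl(E[Y(x_*)Y'(x_*)]\bigr)^{1/2}\le\delta/2 .
$$

Hence $E[h(x_*)Y(x_*)]\le\delta/2+o(1)$.

The acceptance probabilities in the two cases differ by at least $\delta/4-o(1)$. Finite precision is handled as in Theorem 1, with the density bound on $\tau$ controlling the labels. By the hybrid argument, LWE is solved with advantage at least $\delta/(5NQ)$, in time polynomial in $p$ and the running time of the learner.

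It remains to choose the parameters. Take $d=2n^2$. If the learner runs in polynomial time, then $NQ$ is polynomial in $d$. Choosing $\gamma$ and $q$ as in part 1 of Corollary 1 contradicts (A1).

Under (A2), let $A_\delta$ be a constant with $p\le d^{A_\delta}$, and put $c_2=c_0/(3A_\delta)$. If the learner runs in time $\exp(p^{c_2})$, then this time and $NQ$ are both $2^{o(n^{c_0})}$. Choosing $\gamma$ and $q$ as in part 2 of Corollary 1 contradicts (A2). ∎

## References

Bruna, J., Regev, O., Song, M. J. and Tang, Y. (2021). Continuous LWE. In *STOC*.

Chen, S., Gollakota, A., Klivans, A. R. and Meka, R. (2022). Hardness of noise-free learning for two-hidden-layer neural networks. In *NeurIPS*.

Chen, S., Klivans, A. R. and Meka, R. (2022). Learning deep ReLU networks is fixed-parameter tractable. In *FOCS 2021*.

Dachman-Soled, D., Lee, H. K., Malkin, T., Servedio, R. A., Wan, A. and Wee, H. (2009). Optimal cryptographic hardness of learning monotone functions. *Theory Comput.* **5**.

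Daniely, A., Frostig, R. and Singer, Y. (2016). Toward deeper understanding of neural networks: The power of initialization and a dual view on expressivity. In *NeurIPS*.

Daniely, A. and Vardi, G. (2021). From local pseudorandom generators to hardness of learning. In *COLT*.

De, A. and Servedio, R. A. (2021). Weak learning convex sets under normal distributions. In *COLT*.

Diakonikolas, I., Diakonikolas, J., Wang, P. and Zarifis, N. (2026). Learning positive linear combinations of ReLUs in fully polynomial time. arXiv:2610.32940.

Diakonikolas, I. and Kane, D. M. (2020). Small covers for near-zero sets of polynomials and learning latent variable models. In *FOCS*.

Diakonikolas, I. and Kane, D. M. (2025). Implicit high-order moment tensor estimation and learning latent variable models. In *FOCS*.

Diakonikolas, I., Kane, D. M., Kontonis, V. and Zarifis, N. (2020). Algorithms and SQ lower bounds for PAC learning one-hidden-layer ReLU networks. In *COLT*.

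Diakonikolas, I., Kane, D. M. and Ren, L. (2023). Near-optimal cryptographic hardness of agnostically learning halfspaces and ReLU regression under Gaussian marginals. In *ICML*.

Döttling, N. and Müller-Quade, J. (2013). Lossy codes and a new variant of the learning-with-errors problem. In *EUROCRYPT*.

Goldberg, P. W. and Jerrum, M. R. (1995). Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers. *Machine Learning* **18**.

Goldwasser, S., Kalai, Y. T., Peikert, C. and Vaikuntanathan, V. (2010). Robustness of the learning with errors assumption. In *Innovations in Computer Science*.

Gupte, A., Vafa, N. and Vaikuntanathan, V. (2022). Continuous LWE is as hard as LWE & applications to learning Gaussian mixtures. In *FOCS*.

Klivans, A. R., O'Donnell, R. and Servedio, R. A. (2008). Learning geometric concepts via Gaussian surface area. In *FOCS*.

Klivans, A. R. and Sherstov, A. A. (2009). Cryptographic hardness for learning intersections of halfspaces. *J. Comput. System Sci.* **75**.

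Li, S., Zadik, I. and Zampetakis, M. (2024). On the hardness of learning one hidden layer neural networks. arXiv:2410.03477.

Liu, Z. and Yan, Y. (2026). Learning ReLU networks with few negative output weights in polynomial time. arXiv:2612.46329.

Micciancio, D. and Peikert, C. (2013). Hardness of SIS and LWE with small parameters. In *CRYPTO*.

O'Donnell, R. (2004). Hardness amplification within NP. *J. Comput. System Sci.* **69**.

Peikert, C., Regev, O. and Stephens-Davidowitz, N. (2017). Pseudorandomness of Ring-LWE for any ring and modulus. In *STOC*.

Regev, O. (2009). On lattices, learning with errors, random linear codes, and cryptography. *J. ACM* **56**.

Song, M. J., Zadik, I. and Bruna, J. (2021). On the cryptographic hardness of learning single periodic neurons. In *NeurIPS*.

Zheng, Z. (2026). Polynomial learning of positive ReLU networks under Gaussian inputs. arXiv:2610.25116.
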